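# Lie 2-Algebras One Variable at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short and complete proof of the theorem of Baez and Crans that semistrict Lie 2-algebras and 2-term $L_\infty$-algebras form 2-equivalent 2-categories. Earlier proofs compare linear functors with chain maps, and then need a separate analysis of multilinear functors. We obtain the multilinear comparison from the linear one by currying. The functoriality of the bracket and the naturality of the Jacobiator then need no calculation.

## 1 Introduction

There are two familiar ways to weaken the Jacobi identity. We can replace the vector space underlying a Lie algebra by a category and ask that the identity hold up to a coherent isomorphism. We can also replace it by a chain complex and ask that the identity hold up to a coherent homotopy. The first choice leads to semistrict Lie 2-algebras, the second to $L_\infty$-algebras. The central theorem of Crans's thesis [C, §2.3.2], published jointly with Baez [BC], says that for complexes of length two the results agree: the 2-categories $\mathrm{Lie2Alg}$ and $\mathrm{2TermL}_\infty$ are 2-equivalent.

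Linear functors between 2-vector spaces are easily matched with chain maps. The work in the theorem lies in the operations of several variables. Baez and Crans write down two formulas for the bracket of a pair of morphisms, show that they agree, and check sources, targets, identities and composites. They then check that the Jacobiator is natural, and treat the opposite direction separately. Roytenberg [R, §2.2] streamlines this by stating a general comparison between multilinear functors and chain maps. He bases it on identities for the value of such a functor on two non-identity arguments, rebuilds the bracket functor from a derived bracket, and omits the verifications. The obstacle he points out is that passing from 2-vector spaces to complexes does not preserve tensor products. Khudaverdyan, Mandal and Poncin [KMP] find an obstruction to repairing this with the Eilenberg–Zilber map, and also proceed by direct calculation.

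Our observation is that the passage does preserve *internal homs*, and that this is enough. A bilinear functor is a linear functor into a 2-vector space of linear functors. Hence the one-variable case, applied repeatedly, gives Roytenberg's comparison in any number of variables. We never verify that a bracket preserves composition, and the only naturality square we translate into chains has one variable. Every step is a bijection, so no second direction has to be checked.

The ingredients are known. The linear dictionary goes back to Grothendieck and is developed in [BC]. The description of functor categories by truncated hom complexes is a strict version of one due to Deligne [D, §1.4]; see also [LL, §2.2]. Recovering multilinear maps from iterated homs is standard in the theory of closed categories [M]. Reading coherence laws through their arrow parts is the method of [BC]. What we contribute is the use of currying in place of the multilinear calculations.

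In Section 2 we compare multilinear functors with chain maps. In Section 3.1 we set up $\mathrm{Lie2Alg}$, and in Section 3.2 we recall $L_\infty$-algebras and prove the theorem. No result from the papers above is assumed.

**Note:** The ground field is arbitrary, and 2-categories are strict. Inside a 2-vector space we write the composite of $f\colon x\to y$ and $g\colon y\to z$ as $f\cdot g$. Linear maps and functors are composed in the usual order.

## 2 2-Vector spaces

**Definition 1.** A **2-vector space** $L$ is a category whose objects and morphisms form vector spaces $L_0$ and $L_1$, in such a way that the source $s$, the target $t$, the map $x\mapsto 1_x$ and composition are linear. A functor $L^n\to M$ between 2-vector spaces is **$n$-linear** if it is so on objects and on morphisms. A natural transformation between such functors is **$n$-linear** if its components depend $n$-linearly on the objects.

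We rename each object $x$ as $1_x$, so that $L_0\subseteq L_1$. This replaces $L$, along with any structure it carries, by an isomorphic copy. Now $s$ is a projection of $L_1$ onto $L_0$, so
$$L_1=V_0\oplus V_1,\qquad V_0=L_0,\qquad V_1=\ker s .$$
The map $d=t-s$ kills $V_0$ and sends $V_1$ into $V_0$. It thus makes $L_1$ a **2-term chain complex** $V$, which we call $NL$. Each morphism has the form
$$f=x+h\colon x\to x+dh,\qquad x\in V_0,\ h\in V_1,$$
and $\vec f=h$ is called its **arrow part**.

**Lemma 2.** *In a 2-vector space we have $f\cdot g=f+\vec g$, and all morphisms are invertible. Every 2-term chain complex is $NL$ for exactly one $L$.*

**Proof.** Let $f\colon x\to y$ and $g\colon y\to z$. The composable pair $(f,g)$ is the sum of the composable pairs $(f,1_y)$ and $(1_0,\vec g)$. Linearity of composition gives $f\cdot g=f+\vec g$, so $NL$ determines $L$. For any 2-term complex $V$, the same formula defines a linear composition of the arrows $x+h\colon x\to x+dh$. The category laws and the existence of inverses are then the group laws of $V_1$. ∎

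Both 2-vector spaces and 2-term complexes have internal homs.

**Definition 3.** Let $\mathrm{Hom}_n(L,M)$ be the 2-vector space of $n$-linear functors $L^n\to M$ and $n$-linear natural transformations, with pointwise linear operations.

For a chain complex $X$ in degrees $\geq 0$ and a 2-term complex $W$, let $\hom(X,W)$ be the 2-term complex with:

- the chain maps $X\to W$ as 0-chains,
- the linear maps $\tau\colon X_0\to W_1$, extended by zero to $X$, as 1-chains,
- the differential $\partial\tau=d\tau+\tau d$.

A **chain homotopy** $\phi\Rightarrow\psi$ is a 1-chain $\tau$ with $\partial\tau=\psi-\phi$.

Put $V=NL$ and $W=NM$. The **restriction** of an $n$-linear functor $F\colon L^n\to M$ is the linear map $NF\colon V^{\otimes n}\to W$ that agrees with $F$ on tuples of homogeneous elements of total degree at most 1, and vanishes in higher degrees. It preserves degree because $F$ preserves sources.

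**Proposition 4.** *For each $n\ge1$ there is an isomorphism*
$$N\,\mathrm{Hom}_n(L,M)\;\cong\;\hom(V^{\otimes n},W)$$
*sending a functor to its restriction, and a natural transformation out of $0$ to its family of components. Consequently:*

- *restriction is a bijection from $n$-linear functors $L^n\to M$ to chain maps $V^{\otimes n}\to W$;*
- *taking arrow parts is a bijection from $n$-linear natural transformations $F\Rightarrow G$ to chain homotopies $NF\Rightarrow NG$.*

**Proof.** Let $n=1$. A linear map $L_1\to M_1$ commuting with $s$ and $t$ preserves objects and arrow parts, so by Lemma 2 it is a functor. Commuting with $s$ means preserving degree, and commuting also with $t$ means commuting with $d$. Thus linear functors are exactly chain maps.

A 1-chain of $N\,\mathrm{Hom}_1(L,M)$ is a linear functor $G$ together with a linear natural transformation $\tau\colon0\Rightarrow G$. Its components form a linear map $\tau\colon V_0\to W_1$. The condition on their targets and naturality at the morphism $x+h$ read
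$$Gx=d\tau x,\qquad \tau x+Gh=\tau(x+dh).$$
Together these say that $G=\partial\tau$. Since $\partial\tau$ is always a chain map, $\tau$ may be chosen freely. This settles the case $n=1$.

For $n>1$ we curry on both sides:
$$\mathrm{Hom}_n(L,M)\cong \mathrm{Hom}_1(L,\mathrm{Hom}_{n-1}(L,M)),\qquad \hom(V\otimes X,W)\cong\hom(V,\hom(X,W)).$$
The first isomorphism comes from the exponential law $C^{A\times B}\cong (C^B)^A$ for categories [Mac]. That law sends $F$ to $\tilde F$, where $\tilde F(x)=F(x,-)$ and $\tilde F(f)_y=F(f,y)$. Its inverse is given by $F(f,g)=\tilde F(f)_{sg}\cdot\tilde F(tf)(g)$. Both formulas preserve multilinearity, the latter because composition in $M$ is linear. On natural transformations the law only regroups the indices.

The second isomorphism is the usual adjunction for complexes. A degree-preserving map $\mu\colon V\otimes X\to W$ is a chain map exactly when $\mu(x\otimes-)$ is a chain map for each $x\in V_0$ and $\partial\mu(h\otimes-)=\mu(dh\otimes-)$ for each $h\in V_1$. The 1-chains on both sides are the bilinear maps $V_0\times X_0\to W_1$.

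The case $n=1$ and induction now give
$$N\,\mathrm{Hom}_n(L,M)\cong\hom(V,N\,\mathrm{Hom}_{n-1}(L,M))\cong\hom(V,\hom(V^{\otimes(n-1)},W))\cong\hom(V^{\otimes n},W).$$
No step changes the components of a transformation or the values of a functor in total degree at most 1, so the composite is the stated map. The two consequences follow because, in any 2-vector space, the morphisms $a\to b$ correspond through their arrow parts to the 1-chains with boundary $b-a$. ∎

Restriction commutes with sums, with permutation of variables, and with substitution of one multilinear functor into another. Indeed, a chain map into $W$ is determined by its values in degrees 0 and 1. There $NF$ is just $F$, and no Koszul signs arise because at most one argument is odd.

## 3 Semistrict Lie 2-algebras

### 3.1 Definitions

Given a bracket, we abbreviate the two sides of the Jacobi identity as
$$P(x,y,z)=[[x,y],z],\qquad Q(x,y,z)=[x,[y,z]]+[[x,z],y].$$

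**Definition 5.** A **semistrict Lie 2-algebra** is a 2-vector space $L$ with:

- a bilinear functor $[\cdot,\cdot]\colon L\times L\to L$, skew-symmetric on objects and morphisms,
- a trilinear natural isomorphism $J\colon P\Rightarrow Q$, the **Jacobiator**, whose arrow part is completely antisymmetric,

satisfying the **Jacobiator identity**
$$\begin{aligned}&J_{[w,x],y,z}\cdot([J_{w,x,z},y]+1)\cdot(J_{w,[x,z],y}+J_{[w,z],x,y}+J_{w,x,[y,z]})\\&\quad=[J_{w,x,y},z]\cdot(J_{[w,y],x,z}+J_{w,[x,y],z})\cdot([J_{w,y,z},x]+1)\cdot([w,J_{x,y,z}]+1).\end{aligned}\tag{1}$$
Both sides have source $[[[w,x],y],z]$, and each $1$ is the identity of the summands left unchanged.

**Definition 6.** A **homomorphism** $F\colon L\to L'$ is a linear functor with a skew-symmetric bilinear natural transformation $F_2(x,y)\colon[Fx,Fy]\to F[x,y]$ such that
$$F_P\cdot F(J_{x,y,z})=J_{Fx,Fy,Fz}\cdot F_Q,\tag{2}$$
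where
$$\begin{aligned}F_P&=[F_2(x,y),Fz]\cdot F_2([x,y],z),\\ F_Q&=[Fx,F_2(y,z)]\cdot F_2(x,[y,z])+[F_2(x,z),Fy]\cdot F_2([x,z],y).\end{aligned}$$
A **2-homomorphism** $\theta\colon F\Rightarrow G$ is a linear natural transformation such that
$$F_2(x,y)\cdot\theta_{[x,y]}=[\theta_x,\theta_y]\cdot G_2(x,y).\tag{3}$$

Homomorphisms compose as functors, with $(GF)_2(x,y)=G_2(Fx,Fy)\cdot G(F_2(x,y))$. For an identity homomorphism, $F_2$ is the identity. The 2-homomorphisms compose as natural transformations. We include the routine check that these operations are well defined, suppressing arguments.

**Proposition 7.** *Semistrict Lie 2-algebras, homomorphisms and 2-homomorphisms form a 2-category* $\mathrm{Lie2Alg}$.

**Proof.** The transformation $(GF)_2$ is bilinear and skew-symmetric because composition is linear. Naturality of $G_2$ gives
$$(GF)_P=[G_2,1]\cdot[G(F_2),1]\cdot G_2\cdot G(F_2)=[G_2,1]\cdot G_2\cdot G([F_2,1])\cdot G(F_2)=G_P\cdot G(F_P).$$
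The same exchange in each summand gives $(GF)_Q=G_Q\cdot G(F_Q)$. So (2) for $F$, and then for $G$, yields
$$(GF)_P\cdot GF(J)=G_P\cdot G(J)\cdot G(F_Q)=J\cdot(GF)_Q .$$
Composition is unital, and it is associative because both bracketings of $HGF$ carry $H_2\cdot H(G_2)\cdot HG(F_2)$.

Condition (3) holds for identities and passes to vertical composites, since the bracket is a functor. It passes to the whiskerings $H\theta$ and $\theta K$ by naturality of $H_2$ and of $\theta$, respectively:
$$H_2\cdot H(F_2)\cdot H\theta=H_2\cdot H[\theta,\theta]\cdot H(G_2)=[H\theta,H\theta]\cdot H_2\cdot H(G_2),$$
$$F_2\cdot F(K_2)\cdot\theta=F_2\cdot\theta\cdot G(K_2)=[\theta,\theta]\cdot G_2\cdot G(K_2).$$
Hence it passes to horizontal composites. The remaining axioms hold for all natural transformations. ∎

### 3.2 $L_\infty$-algebras

We use the sign conventions of Lada and Markl [LM], as does [C].

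**Definition 8.** An **$L_\infty$-algebra** is a graded vector space $V$ with graded antisymmetric maps $l_i\colon V^{\otimes i}\to V$ of degree $i-2$, for $i\geq1$, such that for every $n\ge 1$
$$\sum_{i+j=n+1}\sum_\sigma\chi(\sigma)(-1)^{i(j-1)}\,l_j(l_i(u_{\sigma(1)},\dots,u_{\sigma(i)}),u_{\sigma(i+1)},\dots,u_{\sigma(n)})=0 .$$
Here $\sigma$ runs over the $(i,n-i)$-unshuffles, and $\chi(\sigma)$ is the sign of $\sigma$ times its Koszul sign. We call $V$ **2-term** if $V=V_0\oplus V_1$.

Write $d=l_1$ and $[\cdot,\cdot]=l_2$. In the 2-term case, degrees force $l_i=0$ for $i\ge4$, and $l_3$ is a map $V_0^{\otimes3}\to V_1$. The $n$th relation has degree $n-3$, so only three relations remain.

- The relation $n=2$ says that $l_2\colon V\otimes V\to V$ is a chain map.
- The relation $n=3$ says that $\partial l_3=Q-P$, where $P,Q\colon V^{\otimes 3}\to V$ are formed from $l_2$. That is, $l_3$ is a chain homotopy $P\Rightarrow Q$.
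- The relation $n=4$ concerns only $w,x,y,z\in V_0$. It has six terms from the $(2,2)$-unshuffles and four from the $(3,1)$-unshuffles. Using antisymmetry to remove the minus signs, it reads

$$\begin{aligned}&l_3([w,x],y,z)+[l_3(w,x,z),y]+l_3(w,[x,z],y)+l_3([w,z],x,y)+l_3(w,x,[y,z])\\&\quad=[l_3(w,x,y),z]+l_3([w,y],x,z)+l_3(w,[x,y],z)+[l_3(w,y,z),x]+[w,l_3(x,y,z)].\end{aligned}\tag{1$'$}$$

**Definition 9.** An **$L_\infty$-homomorphism** $\phi\colon V\to V'$ of 2-term $L_\infty$-algebras is a chain map with a skew-symmetric chain homotopy $\phi_2\colon[\phi(\cdot),\phi(\cdot)]\Rightarrow\phi[\cdot,\cdot]$ such that, for $x,y,z\in V_0$,
$$\begin{aligned}&[\phi_2(x,y),\phi z]+\phi_2([x,y],z)+\phi\, l_3(x,y,z)\\&\quad=l_3(\phi x,\phi y,\phi z)+[\phi x,\phi_2(y,z)]+\phi_2(x,[y,z])+[\phi_2(x,z),\phi y]+\phi_2([x,z],y).\end{aligned}\tag{2$'$}$$
An **$L_\infty$-2-homomorphism** is a chain homotopy $\tau\colon\phi\Rightarrow\psi$ such that, for $x,y\in V_0$,
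$$\phi_2(x,y)+\tau[x,y]=[\phi x,\tau y]+[\tau x,\psi y]+\psi_2(x,y).\tag{3$'$}$$

Homomorphisms compose as chain maps, with $(\psi\phi)_2(x,y)=\psi_2(\phi x,\phi y)+\psi\phi_2(x,y)$. Vertical composition of 2-homomorphisms is addition. The horizontal composite of $\tau\colon\phi\Rightarrow\psi$ and $\tau'\colon\phi'\Rightarrow\psi'$ is $\tau'\phi+\psi'\tau\colon\phi'\phi\Rightarrow\psi'\psi$. Identities have $\phi_2=0$ and $\tau=0$, respectively.

Definitions 6 and 9 are those with which Baez, Crans, Stevenson and Schreiber restate the theorem in [BCSS, §§2.1–2.2], with terms rearranged. They correct some misprints in [C]. There the Jacobiator in the diagram for a homomorphism is bracketed differently from its definition, which reverses the sign of $l_3$ in (2′). The homotopy condition on $\phi_2$ is described correctly in words, but displayed for $(dh,dk)$ instead of $(x,dh)$. Finally, the two bracket terms on the right of (3′) appear as $[\tau_x,\tau_y]$, which must be read as the arrow part of a bracket of morphisms.

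**Theorem 10.** *The 2-term $L_\infty$-algebras, with their homomorphisms and 2-homomorphisms, form a 2-category* $\mathrm{2TermL}_\infty$, *and $N$ extends to a 2-equivalence*
$$\mathrm{Lie2Alg}\longrightarrow\mathrm{2TermL}_\infty .$$

**Proof.** We match the data, then the laws, then the compositions.

*Data.* By Lemma 2, a 2-vector space $L$ amounts to a 2-term complex $V=NL$. Proposition 4 gives the following bijections in turn, by restriction for functors and by arrow parts for transformations.

| $n$ | 2-vector spaces | 2-term complexes |
|---|---|---|
| 2 | bilinear functors $[\cdot,\cdot]$ | chain maps $l_2$ |
| 3 | transformations $J\colon P\Rightarrow Q$ | homotopies $l_3\colon P\Rightarrow Q$ |
| 1 | linear functors $F$ | chain maps $\phi$ |
| 2 | transformations $F_2\colon[F\cdot,F\cdot]\Rightarrow F[\cdot,\cdot]$ | homotopies $\phi_2\colon[\phi\cdot,\phi\cdot]\Rightarrow\phi[\cdot,\cdot]$ |
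| 1 | transformations $\theta\colon F\Rightarrow G$ | homotopies $\tau\colon\phi\Rightarrow\psi$ |

The sources and targets in the table correspond because restriction commutes with sums, permutations and substitution. Since restriction is also injective, the bracket functor is skew-symmetric exactly when $l_2$ is. The symmetry conditions on $J$ and $F_2$ are those on their arrow parts, as the source of $F_2$ is already skew-symmetric. Invertibility of $J$ is automatic by Lemma 2.

*Laws.* Each of (1), (2) and (3) equates two morphisms with the same source, so it holds exactly when their arrow parts agree. Arrow parts vanish on identities, add under sums and composites, and are preserved by the linear functors $F$, $[x,-]$ and $[-,y]$. Hence the arrow part of (1) is (1′), and that of (2) is (2′), term by term in the order written. The same is true of (3) and (3′) once we factor $[\theta_x,\theta_y]=[Fx,\theta_y]\cdot[\theta_x,Gy]$.

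*Compositions.* The arrow part of $G_2(Fx,Fy)\cdot G(F_2(x,y))$ is $\psi_2(\phi x,\phi y)+\psi\phi_2(x,y)$. Vertical composition adds arrow parts. The horizontal composite of $\theta\colon F\Rightarrow G$ and $\theta'\colon F'\Rightarrow G'$ has components $\theta'_{Fx}\cdot G'(\theta_x)$, with arrow part $\tau'\phi x+\psi'\tau x$. Identities have arrow part zero.

Thus $N$ is bijective on objects, morphisms and 2-morphisms, and it matches all compositions and identities. By Proposition 7, $\mathrm{2TermL}_\infty$ is therefore a 2-category. It is isomorphic to the full sub-2-category of $\mathrm{Lie2Alg}$ on those $L$ that obey our convention $x=1_x$. Every Lie 2-algebra is isomorphic to one of these, so we obtain a 2-equivalence. ∎

The proof uses neither bases nor division. It therefore holds verbatim for modules over any commutative ring, whereas [C] assumes a field of characteristic other than 2.
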